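\documentclass[10pt,oneside]{amsart}

\usepackage{amssymb}

\title{An elementary proof of the classification of smooth plane curves by the number of Galois points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}
\newtheorem{lemma}{Lemma}

\begin{document}
\begin{abstract}
The numbers of inner and outer Galois points of a smooth plane curve are known in every characteristic, through a series of papers by Yoshihara, Miura, Homma and Fukasawa.
We give short proofs of the two theorems with which Fukasawa completed this classification.
The first polar of the curve with respect to a Galois point is a product of linear forms, and we compare the products coming from two Galois points.
The method also covers the cases treated in the earlier papers, so we obtain a self-contained proof of the whole classification.
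\end{abstract}
\maketitle

\section{Introduction}
Throughout, $K$ is an algebraically closed field of characteristic $p \ge 0$, and $C \subset \mathbb P^2$ is a smooth curve of degree $d \ge 4$ over $K$.
Following Yoshihara, we call $P \in \mathbb P^2$ a {\it Galois point} if the projection $\pi_P: C \rightarrow \mathbb P^1$ from $P$ is a Galois covering.
Such a point is {\it inner} if it lies on $C$, and {\it outer} otherwise.
The numbers of inner and outer Galois points are written $\delta(C)$ and $\delta'(C)$.

These numbers were found by Miura and Yoshihara for $p=0$ (\cite{miura-yoshihara, yoshihara}), by Homma for Hermitian curves (\cite{homma}), and by Fukasawa in many other cases with $p>0$ (\cite{fukasawa1, fukasawa2, fukasawa3}).
Fukasawa settled the last two cases in \cite{fukasawa}, as follows.

\begin{theorem}[Fukasawa] \label{inner}
Suppose that $p=2$ and $d=2^e+1$ with $e \ge 2$.
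The equality $\delta(C)=d$ holds exactly when $C$ is projectively equivalent to one of the curves
\begin{equation} \label{family1}
\prod_{\alpha \in \mathbb F_{2^e}}(x+\alpha y+\alpha^2)+cy^{2^e+1}=0, \qquad c \in K \setminus \{0,1\}.
\end{equation}
\end{theorem}

\begin{theorem}[Fukasawa] \label{outer}
Suppose that $p>0$ divides $d$, and that $d$ is not a power of $2$.
Then $\delta'(C) \le 1$.
\end{theorem}

The resulting classification \cite[Theorem 3]{fukasawa} can be stated in the following way.

\begin{theorem}[Yoshihara, Homma, Fukasawa] \label{classification}
Curves are listed up to projective equivalence.
\begin{itemize}
\item[(I)] The curves with $\delta(C) \ge 2$ are precisely the following.
\begin{itemize}
\item[(i)] The Fermat curve, where $p>0$ and $d-1$ is a power of $p$. Here $\delta(C)=(d-1)^3+1$.
\item[(ii)] The curves \eqref{family1}, where $p=2$ and $e \ge 2$. Here $\delta(C)=d$.
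\item[(iii)] The quartic $x^3+y^4+1=0$, where $p \ne 2,3$. Here $\delta(C)=4$.
\end{itemize}
\item[(II)] The curves with $\delta'(C) \ge 2$ are precisely the following.
\begin{itemize}
\item[(i)] The Fermat curve, where $p>0$ and $d-1$ is a power of $p$. Here $\delta'(C)=(d-1)^4-(d-1)^3+(d-1)^2$.
\item[(ii)] The Klein quartic, where $p=2$. Here $\delta'(C)=7$.
\item[(iii)] The Fermat curve, where $p \nmid d$ and $d-1$ is not a power of $p$. Here $\delta'(C)=3$, and the three points are not collinear.
\item[(iv)] The quartics
\begin{equation} \label{family2}
(x^2+x)^2+(x^2+x)(y^2+y)+(y^2+y)^2+c=0,
\end{equation}
where $p=2$ and $c \in K \setminus \{0,1\}$. Here $\delta'(C)=3$, and the three points are collinear.
\end{itemize}
\end{itemize}
\end{theorem}

We give simpler proofs of all three theorems.
The only earlier proofs that we know are the original ones.
In \cite{fukasawa}, both directions of Theorem \ref{inner} depend on results of \cite[Part III]{fukasawa2} on the configuration of Galois points.
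For Theorem \ref{outer}, one writes $d=p^el$ with $p \nmid l$ and distinguishes $l=1,2,3,4$ and $l \ge 5$, using the theorem of Pardini, Hefez and Homma on the generic order of contact and the St\"ohr--Voloch count of flexes.
Theorem \ref{classification} then requires all the earlier papers.
More recently, Korchm\'aros, Lia and Timpanella \cite{klt} studied two inner Galois points on possibly singular curves, by means of deep results on doubly transitive groups.

Our argument rests on the factorization of the first polar at a Galois point (Lemma \ref{normal form}).
With Euler's identity, it yields Theorem \ref{outer} in about half a page, for all $l$ at once (Section 5).
Theorem \ref{inner} is proved in Sections 3 and 4, starting from only two Galois points.
Sections 6 and 7 are not needed for these two theorems; they take the place of the earlier papers in the proof of Theorem \ref{classification}.
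We quote only the textbook statements in Fact \ref{facts}, and no result about Galois points.

Several ingredients are known, and are reproved here.
The structure of the Galois group in Lemma \ref{normal form} is due to Fukasawa \cite[Part II]{fukasawa2}.
Normal forms of this kind occur in \cite[Sections 5 and 6]{fukasawa}, where two of them are compared for $l \le 2$, and for hypersurfaces in \cite{hins}.
The argument of Lemma \ref{axis} occurs in \cite[Section 5]{fukasawa}, and Lemma \ref{smooth} shortens a computation in \cite[Section 3]{fukasawa}.
Lemma \ref{hermitian}(1) is classical, Lemma \ref{hermitian}(2) is Homma's theorem, and Lemma \ref{line} is standard in the subject (see \cite{fukasawa2, klt}).
In characteristic zero, Taki \cite{taki} uses polars to decide whether a single given point is Galois.

\section{Preliminaries}
Let $F(X,Y,Z)=0$ be the equation of $C$, and let $T_RC$ be the tangent line at $R \in C$.
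Subscripts $X,Y,Z$ denote partial derivatives.
We write $f \sim g$ if $f$ is a nonzero constant multiple of $g$.
The {\it $p$-part} of a positive integer is the largest power of $p$ dividing it, and is $1$ if $p=0$.

\begin{fact} \label{facts}
\begin{itemize}
\item[(1)] Every automorphism of a smooth plane curve of degree at least four is induced by a unique projective transformation {\rm (\cite[Theorem 11.29]{hkt})}.
\item[(2)] The group of a Galois covering of smooth projective curves is transitive on each fiber. Hence all points of a fiber have the same multiplicity {\rm (\cite[III.7.1, III.7.2]{stichtenoth})}.
\item[(3)] For a prime power $q$, the Fermat curve of degree $q+1$ has $q^3+1$ points over $\mathbb F_{q^2}$ {\rm (\cite[Chapter VI]{stichtenoth})}.
\end{itemize}
\end{fact}

Let $P=(1:0:0)$ be a Galois point with Galois group $G_P$.
The order $n$ of $G_P$ is $d$ if $P$ is outer, and $d-1$ if $P$ is inner.
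Write $n=ql$, where $q$ is the $p$-part of $n$.
The form $F$ has degree $n$ in $X$.
Its leading coefficient $T$ is a constant if $P$ is outer, and an equation of $T_PC$ if $P$ is inner.

An element of $G_P$ is given by linear forms $(\lambda_1:\lambda_2:\lambda_3)$.
The quadratic form $Z\lambda_2-Y\lambda_3$ vanishes on $C$, hence is zero.
So we may regard $G_P$ as a group of substitutions
$$ X \mapsto aX+u \qquad (a \in K^*, \ u \in KY+KZ) $$
which leave $Y$ and $Z$ unchanged.
They fix $P$ and preserve each line through $P$.
They also fix $F$, since they multiply it by $a^n=1$.
Let $U_P$ be the additive group of those $u$ for which $X \mapsto X+u$ belongs to $G_P$.

Note that {\it a polynomial $h$ which is fixed by $k$ such substitutions $\sigma$, and has degree less than $k$ in $X$, lies in $K[Y,Z]$}.
Indeed, $h(t,Y,Z)-h(X,Y,Z)$ has the $k$ roots $t=\sigma(X)$.
For example, for a finite subgroup $V \subset KY+KZ$ and a form $\xi \in X+KY+KZ$, we have
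\begin{equation} \label{derivative}
\frac{\partial}{\partial X}\prod_{u \in V}(\xi+u)=\prod_{u \in V \setminus \{0\}}u,
\end{equation}
because the left side does not involve $X$ and so can be evaluated on $\xi=0$.

\begin{lemma} \label{normal form}
The group $U_P$ has order $q$ and is stable under multiplication by the group $\mu_l$ of $l$-th roots of unity.
There is a form $\xi \in X+KY+KZ$, with $\xi=X$ if $l=1$, such that $A=\prod_{u \in U_P}(\xi+u)$ satisfies
$$ F=TA^l+H(Y,Z), \qquad F_X=l\,TA^{l-1}\prod_{u \in U_P \setminus \{0\}}u $$
for some form $H$.
\end{lemma}

\begin{proof}
The coefficient $a$ gives a homomorphism $G_P \rightarrow K^*$.
Its kernel $U_P$ is a $p$-group (trivial if $p=0$), and its image has order not divisible by $p$.
Thus $|U_P|=q$, and the image is $\mu_l$.
If $l>1$, choose $\tau: X \mapsto \zeta X+w$ in $G_P$ with $\zeta$ of order $l$, and put $\xi=X+w/(\zeta-1)$.
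Then $\tau(\xi)=\zeta\xi$, and conjugation by $\tau$ shows that $\zeta U_P=U_P$.
In all cases $G_P$ fixes $A^l$.
So it fixes $F-TA^l$, which has degree less than $n$ in $X$.
This gives the first formula, and \eqref{derivative} gives the second.
\end{proof}

Since $\mu_l$ acts freely on nonzero linear forms,
\begin{equation} \label{divisibility}
l \mbox{ divides } |V|-1 \mbox{ for every finite $\mu_l$-stable group $V$ of linear forms.}
\end{equation}

Call a line $M$ an {\it axis} of a point $P \notin M$ if $P \in T_RC$ for all $R \in C \cap M$.
If $l>1$ in Lemma \ref{normal form}, then each line $\xi+u=0$ with $u \in U_P$ is an axis of $P$, because $F_X$ vanishes on it.

\begin{lemma} \label{axis}
A line is an axis of at most one point.
\end{lemma}

\begin{proof}
An axis $M$ of $P$ is nowhere tangent to $C$, so it meets $C$ in $d$ distinct points.
The tangent lines at two of them are distinct, and $P$ is their intersection.
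\end{proof}

Whenever two Galois points $P \ne Q$ of the same kind are given, we take $P=(1:0:0)$ and $Q=(0:1:0)$.
Lemma \ref{normal form} provides two expressions
\begin{equation} \label{two forms}
F=T_1A^l+H_1(Y,Z)=T_2B^l+H_2(X,Z),
\end{equation}
where $B=\prod_{u \in U_Q}(\eta+u)$, $U_Q \subset KX+KZ$ and $\eta \in Y+KX+KZ$.
A bar denotes restriction to the line $L=\{Z=0\}$ joining $P$ and $Q$, and we put $f=\bar F=F(X,Y,0)$.

We close this section with the Hermitian curve.

\begin{lemma} \label{hermitian}
Let $q \ge 3$ be any power of $p>0$.
\begin{itemize}
\item[(1)] A smooth curve $X^{q+1}+H(Y,Z)=0$, with $H$ in the span of $Y^{q+1}$, $Y^qZ$, $YZ^q$, $Z^{q+1}$, is projectively equivalent to the Fermat curve.
\item[(2)] The Fermat curve of degree $q+1$ has $\delta=q^3+1$ and $\delta'=q^4-q^3+q^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The span is stable under linear changes of $Y,Z$, and $H$ has simple zeros by smoothness.
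Moving two zeros to $Y=0$ and $Z=0$ and rescaling, we reach $H=Y^qZ+YZ^q$.
So all these curves, including the Fermat curve, are equivalent.

(2) By Fact \ref{facts}(3), it suffices to show that the set of Galois points is $\mathbb P^2(\mathbb F_{q^2})$.
Let $F=\sum X_i^{q+1}$, and represent a point by a vector $P=(a_1,a_2,a_3)$.
With $v=(X_1,X_2,X_3)$, $\alpha=\sum a_i^{1/q}X_i$ and $\beta=\sum a_i^qX_i$, we have
$$ F(v+\lambda P)-F(v)=\lambda\,(\alpha^q+\lambda^{q-1}\beta+F(P)\lambda^q). $$
If $P$ is Galois, this vanishes for some nonzero linear form $\lambda$.
Then $\lambda$ divides $\alpha$, and hence also $\beta$.
Thus $\alpha \sim \beta$, that is, $P \in \mathbb P^2(\mathbb F_{q^2})$.
Conversely, if all $a_i$ lie in $\mathbb F_{q^2}$, then $\alpha=\beta$.
The polynomial $t+t^q+F(P)t^{q+1}$ is separable of degree $\deg \pi_P$, and each root gives an automorphism $v \mapsto v+t\alpha(v)P$ of the covering $\pi_P$.
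\end{proof}

\section{Proof of Theorem \ref{inner} (Only-if-part)}
Let $P \ne Q$ be inner Galois points, so that $n=d-1$.

\begin{lemma} \label{line}
The line $T_PC$ meets $C$ only at $P$.
The line $L$ meets $C$ in $d$ distinct points, and $G_P$ permutes those other than $P$ simply transitively.
In particular, all $d$ points are Galois, and $U_P \rightarrow \bar U_P$ is bijective.
\end{lemma}

\begin{proof}
The fibers of $\pi_P$ are the divisors $C \cdot M-P$, where $M$ is a line through $P$.
The fiber for $M=T_PC$ contains the fixed point $P$ of $G_P$, so it equals $nP$ by Fact \ref{facts}(2).
The same holds for $Q$.
Hence $L$ is tangent neither at $P$ nor at $Q$.
The fiber $C \cdot L-P$ therefore omits $P$ and contains $Q$ with multiplicity one, so it is an orbit of $n$ distinct points.
Finally, if $\bar u=0$, then $X \mapsto X+u$ fixes $Q$.
\end{proof}

We choose coordinates with $T_PC=\{Y=0\}$ and $T_QC=\{X=0\}$, and scale $F$ so that $T_1=Y$.
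Then $T_2 \sim X$.
{\it In the rest of this section we assume that $p>0$ divides $d-1$}, and we write $q=p^e$.
Lemmas \ref{normal form} and \ref{line} give
\begin{equation} \label{inner polars}
f_X \sim Y^q\bar A^{l-1}, \qquad f_Y \sim X^q\bar B^{l-1}.
\end{equation}

\begin{lemma} \label{l=1}
We have $l=1$.
After rescaling $X$ and $F$, we have $f=X^qY-XY^q$, $\bar U_P=\mathbb F_qY$ and $\bar U_Q=\mathbb F_qX$.
\end{lemma}

\begin{proof}
Put $\varphi(x)=f(x,1)$, a polynomial of degree $n$, and expand $\varphi(x+t)=\sum_j\varphi_j(x)t^j$.
We claim that
\begin{equation} \label{vanishing}
\varphi_j=0 \quad \mbox{ if } 0<j<q \mbox{ and } j \not\equiv 1 \pmod p.
\end{equation}
Indeed, $f=\sum_j\varphi_j(0)X^jY^{d-j}$ and $X^q$ divides $f_Y$.
As $d \equiv 1 \pmod p$, we get $\varphi_j(0)=0$ for these $j$.
The group $G_P$ acts on $L$ by maps $x \mapsto ax+b$, and $b$ takes $n$ distinct values by Lemma \ref{line}.
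From $\varphi(b+at)=\varphi(t)$ we obtain $\varphi_j(b)=0$.
Since $\deg \varphi_j<n$, the claim follows.

On the other hand, $\varphi$ differs from $\bar A(x,1)^l$ by a constant, and $\bar A(x,1)$ has simple roots.
At such a root $\varphi_l$ does not vanish.
Since $\varphi_{l-1}'=l\varphi_l$, neither $\varphi_l$ nor $\varphi_{l-1}$ is zero.
Now $l<q$ by \eqref{divisibility}.
If $l>1$, then one of $j=l-1$ and $j=l$ contradicts \eqref{vanishing}.

Hence $l=1$.
By \eqref{inner polars} and Euler's identity, $f=Xf_X+Yf_Y=X^qY+bXY^q$ with $b \ne 0$, and rescaling makes $b=-1$.
So $C \cap L=L(\mathbb F_q)$, and Lemma \ref{line} determines $\bar U_P$ and $\bar U_Q$.
\end{proof}

\begin{proposition} \label{wild inner}
Either $C$ is projectively equivalent to the Fermat curve of degree $q+1$, or $p=2$ and, in suitable coordinates,
$$ F=\Pi+cZ^{q+1}, \quad \mbox{ where } \ \Pi=Y\prod_{\alpha \in \mathbb F_q}(X+\alpha^2Y+\alpha Z) \ \mbox{ and } \ c \in K. $$
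\end{proposition}

\begin{proof}
Since $l=1$, $X$ divides $A$ and $Y$ divides $B$.
So $H_1=F(0,Y,Z)$ and $H_2=F(X,0,Z)$ in \eqref{two forms}.
By the first assertion of Lemma \ref{line}, both equal $cZ^{q+1}$, where $c=F(0,0,1)$.
By Lemma \ref{l=1}, there are additive maps $\beta,\gamma:\mathbb F_q \rightarrow K$ with
$$ F-cZ^{q+1}=Y\prod_{a \in \mathbb F_q}(X+aY+\beta(a)Z) \sim X\prod_{a \in \mathbb F_q}(Y+aX+\gamma(a)Z). $$
Matching the linear factors, we find that $\gamma(a)=a\beta(1/a)$ for $a \ne 0$.

Each map $\mathbb F_q \rightarrow K$ is given by a unique polynomial of degree less than $q$, and the additive maps are the linear combinations of $a, a^p, \ldots, a^{p^{e-1}}$.
Write $\beta(a)=\sum_{i<e}\beta_ia^{p^i}$.
Then $\gamma(a)=\sum_{i<e}\beta_ia^{q-p^i}$ for all $a \in \mathbb F_q$.
If $\beta_i \ne 0$, then $q-p^i=p^i(p^{e-i}-1)$ must be a power of $p$, so $p=2$ and $i=e-1$.

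If $\beta=0$, then $F=X^qY-XY^q+cZ^{q+1}$, and Lemma \ref{hermitian}(1) applies.
Otherwise $p=2$ and $\beta(\alpha^2)=\beta_{e-1}\alpha$, and we rescale $Z$.
\end{proof}

\begin{lemma} \label{smooth}
Let $p=2$ and $q=2^e \ge 4$.
The form $\Pi$ is symmetric in $X$ and $Y$, and the curve $\Pi+cZ^{q+1}=0$ is smooth if and only if $c \ne 0,1$.
\end{lemma}

\begin{proof}
Put ${\rm Tr}(t)=t+t^2+t^4+\dots+t^{q/2}$.
We claim that
$$ \Pi(x,y,1)=x^qy+xy^q+{\rm Tr}(xy). $$
As polynomials in $x$, both sides have leading term $yx^q$.
At each of the $q$ roots $x=\alpha^2y+\alpha$ of the left side, both $x^qy+xy^q$ and ${\rm Tr}(xy)={\rm Tr}((\alpha y)^2+\alpha y)$ equal $\alpha(y^q+y)$.
This proves the claim and the symmetry.

The line $Z=0$ meets the curve in $q+1$ distinct points, which are therefore smooth.
The partial derivatives of $\Pi(x,y,1)$ are $y^q+y$ and $x^q+x$.
Their common zeros form the set $\mathbb F_q \times \mathbb F_q$, on which $\Pi(x,y,1)={\rm Tr}(xy)$ takes exactly the values $0$ and $1$.
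\end{proof}

The substitution $(X:Y:Z)=(x:1:y)$ turns $\Pi+cZ^{q+1}=0$ into \eqref{family1}.
The Fermat curve has $\delta=q^3+1 \ne d$.
So Proposition \ref{wild inner} and Lemma \ref{smooth} prove the only-if-part of Theorem \ref{inner}.

\section{Proof of Theorem \ref{inner} (If-part)}
Let $p=2$, $q=2^e \ge 4$ and $F=\Pi+cZ^{q+1}$ with $c \ne 0,1$.
The curve is smooth by Lemma \ref{smooth}.
The $q$ substitutions $X \mapsto X+\alpha^2Y+\alpha Z$ with $\alpha \in \mathbb F_q$ fix $F$, so $P=(1:0:0)$ is an inner Galois point.
By symmetry, so is $(0:1:0)$.
Lemma \ref{line} now gives $d$ inner Galois points on $Z=0$.

Let $R \ne P$ be any inner Galois point.
It is not on $T_PC=\{Y=0\}$, so it lies on a line $Z=tY$ through $P$.
A change of coordinates fixing $P$ only multiplies $U_P$ by a constant.
Hence Lemma \ref{l=1}, applied to $P$ and $R$, shows that
$$ \{\alpha^2+t\alpha \mid \alpha \in \mathbb F_q\} $$
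is a one-dimensional $\mathbb F_q$-subspace of $K$.
If $t \notin \mathbb F_q$, then $1+t$ and $\alpha^2+t\alpha$ are independent over $\mathbb F_q$ for $\alpha \ne 0,1$.
If $t \in \mathbb F_q^*$, then $\alpha=0$ and $\alpha=t$ give the same value, and the set has fewer than $q$ elements.
Therefore $t=0$, and $\delta(C)=d$.
\qed

\section{Proof of Theorem \ref{outer}}
We prove a stronger statement, which includes the degrees $d=2^e$.

\begin{proposition} \label{wild outer}
Suppose that $p>0$ divides $d$ and that $P \ne Q$ are outer Galois points.
Then $p=2$, $d=4$, and the groups $U_P \cap KZ$ and $U_Q \cap KZ$ have order two.
\end{proposition}

\begin{proof}
Put $r=|U_P \cap KZ|$ and $s=|\bar U_P|$, so that $rs=q>1$ and $d=rsl$.
We have $\bar A=A_0^r$, where $A_0=\prod_{w \in \bar U_P}(\bar\xi+w)$.
Since $r$ is a power of $p$, \eqref{two forms} shows that $f=g^r$, where $g=aA_0^l+bY^{sl}$ for some constants $a \ne 0$ and $b$.
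By \eqref{derivative},
$$ g_X \sim A_0^{l-1}Y^{s-1}. $$
In particular $g$ is not a $p$-th power, so $r$ is the largest power of $p$ for which $f$ is an $r$-th power.
Thus $Q$ yields the same $r$, $s$ and $g$ as $P$.
It follows that $X^{s-1}$ divides $g_Y$.

Assume that $r \ge 3$.
By Lemma \ref{normal form}, $Z^2$ divides $F_X$ and $F_Y$.
Euler's identity reads $XF_X+YF_Y+ZF_Z=0$, so $Z$ divides $F_Z$.
Then the points of $C \cap L$ are singular.
Hence $r \le 2$.

Assume that $s \ge 3$.
Then $p$ divides $\deg g$, and Euler's identity reads $Xg_X+Yg_Y=0$.
So $X$ divides $g_X$, which means that $l>1$ and $A(Q)=0$.
Therefore some axis $M$ of $P$ passes through $Q$.
As $|\bar U_Q|>1$, there is $\sigma \in G_Q$ with $\sigma(P) \ne P$.
But $M=\sigma(M)$ is also an axis of $\sigma(P)$, contrary to Lemma \ref{axis}.
Hence $s \le 2$.

Since $rs>1$, one of $r$ and $s$ equals $2$, and $p=2$.
By \eqref{divisibility}, $l$ divides both $r-1$ and $s-1$, so $l=1$.
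Finally, $rs=d \ge 4$ forces $r=s=2$.
\end{proof}

\section{Proof of Theorem \ref{classification} (The case where $p \nmid n$)}
Let $P \ne Q$ be Galois points of the same kind, with $p \nmid n$.
Then $l=n$, $A=\xi$ and $B=\eta$.
The line $M_P=\{\xi=0\}$ is the unique line fixed pointwise by $G_P$, so it depends only on $P$.
By Lemma \ref{axis}, $\xi \not\sim \eta$.
Let $a$ be the coefficient of $Y$ in $\xi$, and $b$ the coefficient of $X$ in $\eta$.

\begin{proposition} \label{tame inner}
Suppose that $p \nmid d-1$.
Then $\delta(C) \ge 2$ if and only if $p \ne 2,3$ and $C$ is projectively equivalent to $X^3Y+Y^4+Z^4=0$.
In that case $\delta(C)=4$.
\end{proposition}

\begin{proof}
In the coordinates chosen after Lemma \ref{line}, $F_X \sim Y\xi^{n-1}$ and $F_Y \sim X\eta^{n-1}$.
Computing $F_{XY}$ in two ways, we obtain
$$ \xi^{n-2}(\xi+(n-1)aY) \sim \eta^{n-2}(\eta+(n-1)bX). $$
Both sides are nonzero, $n \ge 3$ and $\xi \not\sim \eta$.
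Hence $n=3$, $\xi+2aY \sim \eta$ and $\eta+2bX \sim \xi$.
So $2a$ and $2b$ are nonzero, $p \ne 2,3$, and $K\xi+K\eta=KX+KY$.
By \eqref{two forms}, a monomial of $F$ which involves $Z$ then involves neither $X$ nor $Y$.
Thus $F=Y\xi^3+c_1Y^4+c_2Z^4$, with $c_1c_2 \ne 0$ by smoothness, and $C$ has the stated form.
We have also shown that $T_QC$ passes through the point $T_PC \cap M_P=(0:0:1)$.

Conversely, let $p \ne 2,3$ and $F=X^3Y+Y^4+Z^4$.
The point $P=(1:0:0)$ is Galois, and $T_PC \cap M_P=(0:0:1)$.
By the last remark, $F_Z=4Z^3$ vanishes at every inner Galois point, so $\delta(C) \le 4$.
A double transposition of the four points of $C$ on $Z=0$ preserves their cross-ratio, so it is induced by a linear change of $X,Y$.
After a rescaling of $Z$, this change preserves $C$.
It moves $P$, and therefore $\delta(C)=4$ by Lemma \ref{line}.
\end{proof}

Propositions \ref{wild inner} and \ref{tame inner}, with Lemmas \ref{hermitian} and \ref{smooth} and Section 4, prove Theorem \ref{classification}(I).

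\begin{proposition} \label{tame outer}
Suppose that $p \nmid d$.
Then $\delta'(C) \ge 2$ if and only if $C$ is projectively equivalent to the Fermat curve.
If $d-1$ is not a power of $p$, the outer Galois points of the Fermat curve are the three coordinate points.
\end{proposition}

\begin{proof}
Given $P$ and $Q$, rescale $X$ and $Y$ so that \eqref{two forms} reads
$$ F=\xi^d+H_1(Y,Z)=\eta^d+H_2(X,Z). $$
Setting $X=0$, we get $H_1=\eta(0,Y,Z)^d-\xi(0,Y,Z)^d+cZ^d$ for some $c \in K$.
If $d-1$ is a power of $p$, then Lemma \ref{hermitian}(1) applies in the coordinates $\xi,Y,Z$.

Otherwise, the $p$-part $k$ of $d-1$ satisfies $k<d-1$.
The coefficient of $t^k$ in $F_X(X,Y+t,Z)$, computed from the two expressions for $F$, is
$$ d\binom{d-1}{k}a^k\xi^{d-1-k}=d\binom{d-1}{k}b\,\eta^{d-1-k}. $$
In $K$ we have $\binom{d-1}{k}=(d-1)/k \ne 0$, because $(1+t)^{d-1}=(1+t^k)^{(d-1)/k}$.
As $\xi \not\sim \eta$, it follows that $a=b=0$.
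The formula for $H_1$ now gives $F=\xi^d+\eta^d+c'Z^d$ with $c' \in K$, and $c' \ne 0$ by smoothness.
Note that $a=0$ means $Q \in M_P$.

For the Fermat curve, the coordinate points are outer Galois points, and their lines $M_P$ are the coordinate lines.
If $d-1$ is not a power of $p$, a fourth outer Galois point would have to lie on all three lines, which is impossible.
\end{proof}

\section{Proof of Theorem \ref{classification} (The case where $p=2$ and $d=4$)}
By Propositions \ref{wild outer} and \ref{tame outer} and Lemma \ref{hermitian}, the next proposition completes the proof of Theorem \ref{classification}(II).

\begin{proposition}
Let $p=2$ and $d=4$.
Then $\delta'(C) \ge 2$ if and only if $C$ is projectively equivalent to a curve \eqref{family2} with $c \ne 0$.
For $c \ne 0,1$, this curve has exactly three outer Galois points, and they are collinear.
For $c=1$, it has exactly seven, and it is projectively equivalent to the Klein quartic.
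\end{proposition}

\begin{proof}
If $(1:0:0)$ is an outer Galois point and $u,v$ generate $U_P$, then
\begin{equation} \label{quartic}
A=X^4+(u^2+uv+v^2)X^2+uv(u+v)X.
\end{equation}
By Lemma \ref{normal form}, $F$ has no terms $X^3Y$ or $X^3Z$.
So the gradient of $F$ vanishes at every outer Galois point.

Suppose that $P \ne Q$ are outer Galois points.
By Proposition \ref{wild outer}, after rescaling $X,Y$ and adding multiples of $Z$ to them, we have $U_P=\langle Z,aY \rangle$ and $U_Q=\langle Z,bX \rangle$ with $ab \ne 0$.
Scale $F$ so that $T_1=1$.
The coefficients of $X^2YZ$, $XYZ^2$ and $XY^2Z$ in \eqref{two forms} give $a=T_2b^2$, $a=T_2b$ and $a^2=T_2b$.
Hence $a=b=T_2=1$.
Now $A$ and $B$ determine all terms of $F$ except that in $Z^4$, and
$$ F=X^4+Y^4+cZ^4+X^2Y^2+Y^2Z^2+Z^2X^2+XYZ(X+Y+Z). $$
This is the homogeneous form of \eqref{family2}.

Conversely, consider this $F$.
Its partial derivatives are $YZ(Y+Z)$, $ZX(Z+X)$ and $XY(X+Y)$, whose common zeros are the seven points of $\mathbb P^2(\mathbb F_2)$.
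The value of $F$ is $1$ at the three of them with $Z=0$, and $c$ at the four with $Z=1$.
So the curve is smooth exactly when $c \ne 0$, and then only these seven points can be outer Galois points.
The form $F$ is fixed by $X \mapsto X+Y$, $X \mapsto X+Z$, $Y \mapsto Y+X$ and $Y \mapsto Y+Z$.
Hence the three points with $Z=0$ are Galois, and the other four form one orbit.
If $c=1$, then $(0:0:1)$ is Galois by symmetry.
If $(0:0:1)$ is Galois, then \eqref{quartic}, with $Z$ in the role of $X$, gives $u,v \in KX+KY$ with
$$ c\,uv(u+v)=XY(X+Y), \qquad c\,(u^2+uv+v^2)=X^2+XY+Y^2. $$
The first equation forces $\{u,v,u+v\}=\{tX,tY,t(X+Y)\}$ with $ct^3=1$.
The second then gives $ct^2=1$, so $c=1$.
This proves the assertions on $\delta'(C)$.

It remains to show that the Klein quartic $\Phi=X^3Y+Y^3Z+Z^3X=0$, which is smooth, has more than three outer Galois points.
We have
\begin{align*}
\Phi(X+t,Y+t,Z+t)-\Phi(X,Y,Z) &= t^4+t^2\sum(X^2+XY)+t\sum(X^3+X^2Y) \\
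&= t\prod_{\theta^3+\theta+1=0}(t+\theta X+\theta^4Y+\theta^2Z),
\end{align*}
where the sums run over the cyclic permutations of $X,Y,Z$.
The four roots $t$ give four automorphisms of the projection from $(1:1:1)$, so this is an outer Galois point.
Its images under the automorphisms $(X:Y:Z) \mapsto (\zeta X:\zeta^4Y:\zeta^2Z)$, $\zeta^7=1$, are seven distinct outer Galois points.
\end{proof}

\end{document}
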